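\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Cartwright's theorem for arbitrary weights]{Cartwright's theorem for arbitrary radial weights, and its best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all radial weights $w$ for which a harmonic function in the unit ball of $\R^{n+1}$ that is bounded from above by $w$ must be bounded from below by a multiple of $-w$. No regularity of $w$ is assumed, and the description includes the case of the disc. For regular weights we find the best asymptotic constant in every dimension. Its smallest possible value is the reciprocal of the modulus of the minimum of a normalized Bessel function, and it equals $1$ only in the plane. We characterize the weights for which this value is attained, among all weights if $n\le4$ and among logarithmically convex weights for every $n$.
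\end{abstract}
\maketitle

\section{Introduction}
M.~Cartwright \cite{Car} proved that if $p>1$, then a harmonic function in the unit disc with $u(0)=0$ and $u(z)\le(1-|z|)^{-p}$ also satisfies $u(z)\ge-C(1-|z|)^{-p}$. More general majorants in the disc were treated by Cartwright, Linden and Nikolskii; see \cite{LMM} for references. Borichev \cite{Bor} obtained precise asymptotic constants for regular majorants, in particular the constant $1+o(1)$ for rapidly growing ones. He also showed that logarithmic convexity cannot replace the regularity assumptions. In higher dimensions the problem was studied by Logunov, Malinnikova and Mozolyako \cite{LMM}, who developed a construction of Korenblum, Rippon and Samotij \cite{KRS}.

Let $B$ be the unit ball in $\R^{n+1}$, $n\ge1$. By a \emph{weight} we mean any non-increasing right-continuous function $w:(0,1]\to(0,\infty)$ with $w(0+)=\infty$. Right-continuity is only a normalization. Let $\HH(w)$ be the set of harmonic functions in $B$ such that
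\[
U(0)=0,\qquad U(z)\le w(1-|z|),\quad z\in B,
\]
and put
\[
E_w(y)=\sup\{-U(z):U\in\HH(w),\ |z|=1-y\},\qquad
\Lambda(w)=\limsup_{y\to0}\frac{E_w(y)}{w(y)}.
\]
The regularity condition of \cite{LMM} is $(w/w')'\ge-(1-\delta)/n$. For $0<\delta<1$ it says that $w^{-1/p}$ is convex, where $p=n/(1-\delta)$. So the main theorem of that paper reads as follows.

\begin{theoremA}[\cite{LMM}]
If $w\in C^2$ is strictly decreasing and $w^{-1/p}$ is convex for some $p>n$, then $E_w\le C(n,p)\,w$.
\end{theoremA}

We replace this hypothesis by one that is necessary and sufficient. For $\lambda\ge1$ let $y_\lambda$ be a point where $w(y)(1-y)^{-\lambda}$ attains its minimum, and put
\[
W(\lambda)=w(y_\lambda).
\]
The function $W$ is non-decreasing, and the choice of $y_\lambda$ matters only for countably many $\lambda$. Our main result is the following.

\begin{theorem}\label{t:1}
For an arbitrary weight $w$ the following are equivalent.
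\begin{itemize}
\item[(i)] There is $C$ such that $|U(z)|\le Cw(1-|z|)$ for all $U\in\HH(w)$, $z\in B$.
\item[(ii)] For each $U\in\HH(w)$ the function $U(z)/w(1-|z|)$ is bounded.
\item[(iii)] There are $p>n$ and $c>0$ such that
\begin{equation}\label{e:W}
W(\mu)\ge c\,(\mu/\lambda)^p\,W(\lambda),\qquad 1\le\lambda\le\mu.
\end{equation}
\end{itemize}
If {\rm(iii)} holds, the constant in {\rm(i)} depends only on $n$, $p$ and $c$.
\end{theorem}

For $w(y)=y^{-p}$ we have $W(\lambda)=(1+\lambda/p)^p$, so we recover the threshold $p>n$. Condition \eqref{e:W} also admits weights with arbitrarily large jumps (section \ref{ss:ex}). Call $w$ \emph{log-convex} if $\log w(1-e^{-t})$ is convex in $t$. The exact relation between Theorem \ref{t:1} and Theorem A is this.

\begin{corollary}
Condition {\rm(i)} holds if and only if the largest log-convex minorant of $w$ is comparable to a weight $w_1$ such that $w_1^{-1/p}$ is convex for some $p>n$.
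\end{corollary}

We turn to the constants. With $d\omega$ the normalized measure on the unit sphere of $\R^n$, let
\[
\Phi_s(\phi)=\int(\cos\phi+\ii\omega_1\sin\phi)^{-s}\,d\omega,\qquad
j(x)=\int e^{\ii x\omega_1}\,d\omega .
\]
Thus $\Phi_s$ is a Gegenbauer function and $j(x)=\Gamma(n/2)(2/x)^{n/2-1}J_{n/2-1}(x)$. Define
\[
\frac1{K_p}=\max_{0\le\phi<\pi/2}\bigl(-\Phi_p(\phi)\cos^p\phi\bigr),\quad n<p<\infty;\qquad
\frac1{K_\infty}=-\min_{x\ge0}j(x).
\]

\begin{theorem}\label{t:2}
Let $w$ be a weight and $n<p\le\infty$.
\begin{itemize}
\item[(a)] Suppose that $w(y)/w_1(y)\to1$ as $y\to0$, where $w_1^{-1/q}$ is convex near $0$ for every $q\in(n,p)$. Then $\Lambda(w)\le K_p$.
\item[(b)] Suppose that $\liminf_{y\to0}\log w(y)/\log(1/y)\le p$. Then there is $U\in\HH(w)$ with $\liminf_{|z|\to1}U(z)/w(1-|z|)\le-K_p$.
\end{itemize}
\end{theorem}

So $K_p$ is the best asymptotic constant in Theorem A. More precisely, $\Lambda(w)=K_p$ whenever $(w/w')'\to-1/p$, and in particular for $w(y)=y^{-p}$. For $n=1$ we have $K_p=\cos^{-p-1}\frac{\pi}{p+1}$ and $K_\infty=1$, which are Borichev's constants. For every $n$ one finds $K_{n+1}=\frac n2(n+3)^{(n+3)/2}$, while $K_\infty\approx2.48$ for $n=2$ and $K_\infty\approx4.60$ for $n=3$.

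The hypothesis of (b) is void for $p=\infty$. Hence $\Lambda(w)\ge K_\infty$ for every weight, and the estimate with $1+o(1)$ holds for no weight at all when $n\ge2$. Our last theorem tells when the smallest value is attained.

\begin{theorem}\label{t:3}
If $\Lambda(w)=K_\infty$, then
\begin{equation}\label{e:R}
\lim_{\lambda\to\infty}W(L\lambda)/W(\lambda)=\infty\quad\text{for every }L>1.
\end{equation}
The converse holds for all weights if $n\le4$, and for log-convex weights for every $n$. If $n\ge5$, it fails for some weights that are not log-convex.
\end{theorem}

For $n=1$ this is a necessary and sufficient condition for Borichev's estimate $u\ge-(1+o(1))w$.

We use no auxiliary surfaces or harmonic measure, and the proofs do not depend on Theorem A. Several of the tools are borrowed. The points $y_\lambda$ and the associated frequency blocks come from Lusky's work \cite{Lus} on spaces with two-sided bounds. Ces\`aro means were applied to such spaces in the ball by Eikrem and Malinnikova \cite{EM}, and log-convex minorants are standard in that theory \cite{BBT,AD}. The positivity behind Theorem \ref{t:2} is Schoenberg's observation \cite{Sch} on reciprocals of entire functions with real zeros. The ratio of the extrema of a single spherical harmonic was studied by Armitage \cite{Arm}. The dependence on the dimension in Theorem \ref{t:3} has the same source as Schwartz's counterexample to spectral synthesis \cite{Schw}.

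The paper is organized as follows. Sections \ref{s:suf} and \ref{s:nec} contain the two halves of Theorem \ref{t:1}. In section \ref{s:const} we deduce Theorem \ref{t:2} from an exact inequality in the half-space. Section \ref{s:fast} proves Theorem \ref{t:3}, apart from the counterexample. The last section gives the Corollary, the comparison with \cite{Bor}, and two examples.

\section{The two-sided inequality}\label{s:suf}
\subsection{Notation}\label{ss:not}
We write $S=\partial B$, fix $\eta\in S$, and denote by $\|\cdot\|$ the maximum norm on $S$. Let $Z_k(x,x')$ be the reproducing kernel of the spherical harmonics of degree $k$ for the normalized measure on $S$. Then $|Z_k|\le Z_k(x,x)\asymp(k+1)^{n-1}$. By Kogbetliantz's theorem \cite[Theorem 2.4.3]{DX}, the Ces\`aro kernels
\[
F_M=\sum_{k=0}^M\gamma_{M,k}Z_k,\qquad \gamma_{M,k}=\binom{M-k+n}{n}\Big/\binom{M+n}{n},
\]
are non-negative. They have mean $1$. Since $0\le\gamma_{M,k}\le1$, and $\gamma_{M,k}\ge2^{-n}$ for $k\le M/2$, we have $\max F_M=F_M(x,x)\asymp(M+1)^n$.

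For $\mu>0$ let $m(D/\mu)$ be the operator that multiplies the harmonics of degree $k$ by $m(k/\mu)$. If $m$ is smooth and compactly supported in $(0,R]$, then
\begin{equation}\label{e:mult}
\|m(D/\mu)f\|\le C(n)R^{n+1}\max|m^{(n+1)}|\;\|f\|.
\end{equation}
Indeed, the operator vanishes if $R\mu<1$. Otherwise $n+1$ summations by parts write its kernel as $\sum_{M\le R\mu}c_M\binom{M+n}{n}F_M$ with $|c_M|\le\mu^{-n-1}\max|m^{(n+1)}|$.

It is convenient to write $|z|=e^{-t}$. Put
\[
U_t(x)=U(e^{-t}x),\quad x\in S;\qquad v(t)=w(1-e^{-t}),\qquad t_\lambda=-\log(1-y_\lambda),
\]
and
\[
A(\lambda)=\min_{t>0}v(t)e^{\lambda t}=W(\lambda)e^{\lambda t_\lambda}.
\]
The function $a=\log A$ is concave, and $a(\mu)\le a(\lambda)+(\mu-\lambda)t_\lambda$. Hence $t_\lambda$ is non-increasing, and $t_\lambda=a'(\lambda)$ outside a countable set. Also $t_\lambda\to0$, because $w(1)e^{\lambda t_\lambda}\le v(t)e^{\lambda t}$ for every $t$. Let
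\[
\hat v(t)=\max_{\lambda\ge1}A(\lambda)e^{-\lambda t}\le v(t),
\]
and let $N=N(t)$ be any point where the maximum is attained. By concavity,
\begin{equation}\label{e:order}
\begin{split}
&t_\lambda\ge t\ \text{ and }\ W(\lambda)\le\hat v(t)\qquad\text{if }1\le\lambda<N;\\
&t_\lambda\le t\ \text{ and }\ W(\lambda)\ge\hat v(t)\qquad\text{if }\lambda>N.
\end{split}
\end{equation}
In particular $N(t)\to\infty$ as $t\to0$. Almost everywhere $(a/\lambda)'=-\lambda^{-2}\log W$. Integrating this and using $\log\hat v(t)=a(N)-Nt$, we get
\begin{equation}\label{e:id}
\log\frac{A(\mu)e^{-\mu t}}{\hat v(t)}=\mu\int_\mu^N\log\frac{W(\lambda)}{\hat v(t)}\,\frac{d\lambda}{\lambda^2},\qquad\mu\ge1 .
\end{equation}

\subsection{Three lemmas}
The first lemma says that at each level $t$ the weight leaves room only for frequencies comparable to $N(t)$.

\begin{lemma}\label{l:conc}
If \eqref{e:W} holds with some $p>0$, then there are $C,\beta>0$, depending only on $p$ and $c$, such that
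\[
A(\mu)e^{-\mu t}\le C\hat v(t)\,(\mu/N)^pe^{-\beta\mu/N},\qquad \mu\ge1,\ t>0,\ N=N(t).
\]
\end{lemma}

The second lemma estimates a block of frequencies at the level $t$ by passing to the level $t_\lambda$.

\begin{lemma}\label{l:shift}
Let $U$ be harmonic in $B$, with $X=\sup_{\lambda\ge1}\|U_{t_\lambda}\|/W(\lambda)<\infty$. Let $m\in C_c^\infty(0,\infty)$, $\xi_0>0$ and $\lambda=\xi_0\mu\ge1$. Assume that either $\supp m\subset(0,\xi_0)$ and $\lambda<N(t)$, or $\supp m\subset(\xi_0,\infty)$ and $\lambda>N(t)$. Then
\[
\|m(D/\mu)U_t\|\le C(n,m,\xi_0)\,X A(\lambda)e^{-\lambda t}.
\]
\end{lemma}

The one-sided bound enters only through the third lemma, which is the source of the exponent $n$.

\begin{lemma}\label{l:band}
Let $f\in C(S)$ and $f\le H$, where $H\ge0$. Let $M_0\ge0$ be an integer, let $M_1\ge M_0+1$, and let $g$ be a real spherical polynomial of degree at most $M_1$. Then
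\[
\|f\|\le C(n)\Bigl(\frac{M_1}{M_0+1}\Bigr)^n\bigl(H+\|F_{M_0}*f\|+\|f-g\|\bigr).
\]
\end{lemma}

\subsection{Lemmas \ref{l:conc}--\ref{l:band} imply that (iii) is sufficient}
Let $U\in\HH(w)$. The dilations $U(\rho z)$, $\rho<1$, also belong to $\HH(w)$, so we may assume that $U$ is bounded. Then the quantity $X$ of Lemma \ref{l:shift} is finite. Here the constants depend only on $n,p,c$.

Fix a smooth $\psi$ supported in $[1/2,2]$ with $\sum_{l\in\mathbb Z}\psi(2^{-l}\xi)=1$ for $\xi>0$. Fix $t>0$, and put $N=N(t)$ and $T_l=\psi(D/(2^lN))$. Since $U(0)=0$, we have $U_t=\sum_lT_lU_t$. Apply Lemma \ref{l:shift} with $\mu=2^lN$, taking $\xi_0=4$ for $l\le-3$ and $\xi_0=1/4$ for $l\ge3$. (If $4\mu<1$, then $T_l=0$.) Together with Lemma \ref{l:conc} this gives
\begin{equation}\label{e:blocks}
\|T_lU_t\|\le CXv(t)\,2^{lp}\exp(-\beta2^{l-2}),\qquad |l|\ge3.
\end{equation}

Take integers $L,L'\ge3$ and set
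\[
M_0=\lfloor2^{-L}N\rfloor,\qquad M_1=2^{L'+1}N,\qquad g=\sum_{l\le L'}T_lU_t .
\]
Only the blocks with $l\le-L$ contribute to $F_{M_0}*U_t$. So Lemma \ref{l:band} and \eqref{e:blocks} yield
\[
\|U_t\|\le C2^{n(L+L')}v(t)\Bigl(1+X2^{-pL}+X\exp(-\beta2^{L'-2})\Bigr).
\]
Choose $\eps>0$ with $n(1+\eps)<p$, put $L'=\lceil\eps L\rceil$, and fix $L$ so large that the total coefficient of $Xv(t)$ is at most $1/2$. Then
\[
\|U_t\|\le(C_1+X/2)\,v(t),\qquad t>0.
\]
Taking $t=t_\lambda$ we find $X\le C_1+X/2$. Hence $X\le2C_1$ and $\|U_t\|\le2C_1v(t)$ for all $t$, which is (i).

\subsection{Proof of Lemma \ref{l:conc}}
Clearly $c\le1$. Apply \eqref{e:W} to $\lambda$ and to a point that tends to $N$ from the side of $\lambda$. By \eqref{e:order}, the ratio $W(\lambda)/\hat v(t)$ is at most $c^{-1}(\lambda/N)^p$ for $\lambda<N$, and at least $\max(1,c(\lambda/N)^p)$ for $\lambda>N$.

If $\mu\le N$, the right-hand side of \eqref{e:id} is therefore at most
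\[
\log\frac1c+p\mu\int_\mu^N\log\frac\lambda N\,\frac{d\lambda}{\lambda^2}
=\log\frac1c+p\Bigl(\log\frac\mu N+1-\frac\mu N\Bigr).
\]
If $\mu\ge N$, define $L_0$ by $cL_0^p=e$. The logarithm under the integral in \eqref{e:id} is non-negative for $\lambda>N$ and at least $1$ for $\lambda\ge L_0N$. So the right-hand side is at most $1-\mu/(L_0N)$. These two bounds prove the lemma.

\subsection{Proof of Lemma \ref{l:shift}}
Put $h=\mu(t_\lambda-t)$ and $m_h(\xi)=m(\xi)e^{h(\xi-\xi_0)}$. Then
\[
m(D/\mu)U_t=e^{\lambda(t_\lambda-t)}\,m_h(D/\mu)U_{t_\lambda}.
\]
By \eqref{e:order}, in both cases $h(\xi-\xi_0)\le-d|h|$ on $\supp m$, where $d>0$ is the distance from $\xi_0$ to $\supp m$. So $m_h^{(n+1)}$ is bounded uniformly in $h$. It remains to apply \eqref{e:mult} and the identity $W(\lambda)e^{\lambda t_\lambda}=A(\lambda)$.

\subsection{Proof of Lemma \ref{l:band}}
Let $\eps=\|f-g\|$. The polynomial $h=H+\eps-g$ is non-negative. Let $x_0$ be a point where it is largest. By Bernstein's inequality on great circles, both $h$ and $F_{M_0}(x_0,\cdot)$ are at least half of their maxima on the cap of radius $1/(2M_1)$ about $x_0$. As both functions are non-negative,
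\[
c(n)\Bigl(\frac{M_0+1}{M_1}\Bigr)^n\|h\|\le F_{M_0}*h(x_0)\le H+2\eps+\|F_{M_0}*f\|.
\]
Since $\|f\|\le\|h\|+H+2\eps$, the lemma follows.

\section{Necessity of the condition}\label{s:nec}
\subsection{Reduction to a lemma}
Obviously (i) implies (ii). Suppose that (i) fails, and choose $U_i\in\HH(w)$ and $z_i$ with $U_i(z_i)\le-4^iw(1-|z_i|)$. The class $\HH(w)$ is locally uniformly bounded by Harnack's inequality, so $U=\sum_{i\ge1}2^{-i}U_i\in\HH(w)$. Since $U(z_i)\le(1-2^i)w(1-|z_i|)$, condition (ii) fails.

It remains to deduce (iii) from (i). We use the following lemma twice.

\begin{lemma}\label{l:test}
Let {\rm(i)} hold with the constant $C_0$. There are $R\ge1$ and $C_2$, depending only on $n$ and $C_0$, with the following property. If $N\ge1$, $\Gamma>0$, and a finite set $I\subset[1,N/(8R)]$ satisfies
\[
\sum_{\lambda\in I}A(\lambda)e^{-\lambda t}\le\Gamma v(t),\qquad t>0,
\]
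then $\sum_{\lambda\in I}W(\lambda)\lambda^{-n}\le C_2\Gamma\,W(N)N^{-n}$.
\end{lemma}

First take for $I$ a single point, and $\Gamma=1$. Since $W$ is monotone, we obtain \eqref{e:W} with $p=n$. Lemma \ref{l:conc} then shows that $\sum_{l\ge0}A(2^l)e^{-2^lt}\le\Gamma v(t)$ with some $\Gamma$ independent of $t$.

Now apply Lemma \ref{l:test} with $N=2^J$ to the set of all powers of $2$ in $[1,N/(8R)]$. Write $u_l=W(2^l)2^{-ln}$. The terms with $N/(8R)<2^l\le N$ are bounded in number, and each is at most $(8R)^nu_J$. Hence, with some $C_3>1$,
\[
s_J:=u_0+\dots+u_J\le C_3u_J,\qquad J\ge0.
\]
This means $s_{J-1}\le(1-C_3^{-1})s_J$, so $u_l\le C_3(1-C_3^{-1})^{J-l}u_J$ for $l\le J$. By monotonicity, \eqref{e:W} holds with $p=n-\log_2(1-C_3^{-1})>n$. Theorem \ref{t:1} follows.

\subsection{Proof of Lemma \ref{l:test}}
We may assume that $I$ is not empty. Put $M=\lfloor N/R\rfloor$, so that $M\ge N/(2R)\ge4\lambda$ for $\lambda\in I$. Consider the harmonic polynomials
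\[
G_\lambda(\rho x)=\sum_{\lambda\le k\le M}\gamma_{M,k}\rho^kZ_k(x,\eta),\qquad x\in S,\ \rho\ge0 .
\]
They vanish at the origin. With some $b=b(n)$,
\begin{subequations}
\begin{align}
-G_\lambda(\rho x)&\le b\lambda^n\rho^\lambda, &&\rho\le1;\label{e:G1}\\
|G_\lambda(\rho x)|&\le bM^n\rho^M, &&\rho\ge1;\label{e:G2}\\
G_\lambda(\rho\eta)&\ge M^n/b, &&e^{-1/M}\le\rho\le1.\label{e:G3}
\end{align}
\end{subequations}
The bound \eqref{e:G2} is immediate, and \eqref{e:G3} follows from the terms with $M/4\le k\le M/2$. For $\rho\le e^{-1/\lambda}$ we get \eqref{e:G1} by summing absolute values. For $e^{-1/\lambda}\le\rho\le1$ we use that the full sum over $0\le k\le M$ is the Poisson integral of $F_M(\cdot,\eta)\ge0$. This gives $-G_\lambda\le\sum_{k<\lambda}Z_k(\eta,\eta)\le C\lambda^n$.

Fix $R\ge1$ with $e^R>b^2C_0$. Put
\[
\tau=t_N-\frac RN,\qquad m=\frac1\Gamma\sum_{\lambda\in I}\frac{W(\lambda)}{\lambda^n},\qquad
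\kappa=\min\Bigl(1,\frac{e^RW(N)}{mM^n}\Bigr),
\]
and
\[
U(z)=-\frac{\kappa}{b\Gamma}\sum_{\lambda\in I}\frac{W(\lambda)}{\lambda^n}\,G_\lambda(e^\tau z).
\]
We check that $U\in\HH(w)$. For $\lambda\in I$ we have $\tau\le t_N\le t_\lambda$, so $W(\lambda)e^{\lambda\tau}\le A(\lambda)$. If $t\ge\tau$, then \eqref{e:G1} gives $U_t\le\Gamma^{-1}\sum_IA(\lambda)e^{-\lambda t}\le v(t)$. If $0<t<\tau$, then \eqref{e:G2} gives
\[
U_t\le\kappa mM^ne^{M(\tau-t)}\le W(N)e^{R+N(\tau-t)}=A(N)e^{-Nt}\le v(t).
\]
Now apply (i) at the point $e^{-t_N}\eta$. Since $R/N\le1/M$, the bound \eqref{e:G3} yields
\[
\min\bigl(mM^n,e^RW(N)\bigr)\le b^2C_0W(N).
\]
By the choice of $R$ this forces $mM^n\le b^2C_0W(N)$, and the lemma is proved.

\section{The best constant}\label{s:const}
\subsection{The functions $\Phi_s$}\label{ss:Phi}
In the half-space $\{(x,y):x\in\R^n,\ y>0\}$ write $|x|=\rho\sin\phi$, $y=\rho\cos\phi$. The function $\rho^{-s}\Phi_s(\phi)=\int(y+\ii x\cdot\omega)^{-s}d\omega$ is harmonic. Hence
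\begin{equation}\label{e:ode}
\Phi_s''+(n-1)\cot\phi\;\Phi_s'+s(s-n+1)\Phi_s=0,\qquad\Phi_s(0)=1,\ \Phi_s'(0)=0,
\end{equation}
and this equation continues $\Phi_s$ to $[0,\pi)$. In particular $P_k=\Phi_{k+n-1}$ is the zonal harmonic of degree $k$ normalized by $P_k(0)=1$. For even $k$ it is symmetric about $\pi/2$. Since $\Phi_n=\cos\phi$, Sturm's comparison theorem shows that $\Phi_p$ takes negative values on $(0,\pi/2)$ when $p>n$. So $K_p$ is positive and finite.

For $s\ge n$, equation \eqref{e:ode} shows that Sonin's function $\Phi_s^2+\Phi_s'^2/(s(s-n+1))$ is non-increasing on $[0,\pi/2]$. Thus $|\Phi_s|\le1$ there, and it follows that $K_p$ is continuous on $(n,\infty)$. As $s\to\infty$, we have $\Phi_s(x/s)\to j(x)$ locally uniformly for complex $x$. Consequently
\begin{equation}\label{e:tail}
\limsup_{s\to\infty}\ \max_{x/s\le\phi\le\pi/2}\Phi_s(\phi)^2\le j(x)^2+j'(x)^2,\qquad x>0.
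\end{equation}
Let $x_1>0$ be the first point where $j$ attains its minimum $-1/K_\infty$. Using \eqref{e:tail} with $x=x_1$, we get
\begin{equation}\label{e:lim}
\lim_{p\to\infty}K_p=K_\infty,\qquad \lim_{k\to\infty}\min P_{2k}=-1/K_\infty .
\end{equation}
If $n\ge2$, then $j^2+j'^2$ decreases strictly to $0$, so $x_1$ is the only positive minimum point.

\subsection{The half-space theorem}
The key to Theorem \ref{t:2} is an inequality with no error term.

\begin{theorem}\label{t:4}
Let $n<p<\infty$, and let $u$ be harmonic in the half-space. If $y^pu$ is bounded and $y^pu\le1$, then $y^pu\ge-K_p$.
\end{theorem}

Equality holds on the axis for $u=-K_p\rho^{-p}\Phi_p(\phi)$.

\subsection{Theorems \ref{t:1} and \ref{t:4} imply Theorem \ref{t:2}(a)}\label{ss:2a}
Let $n<q<\infty$, and put $e_q(y)=y^qE_w(y)$ for the weight $w(y)=y^{-q}$. By Theorem \ref{t:1}, $e_q$ is bounded. We claim that $\limsup_{y\to0}e_q(y)\le K_q$. Let $\theta_i\to0$ and $U_i\in\HH(y^{-q})$. The functions $\theta_i^qU_i(\eta+\theta_i(x-y\eta))$, where $x\perp\eta$, converge along a subsequence, locally uniformly in the half-space, to a function satisfying the hypotheses of Theorem \ref{t:4}. Evaluating it at $(0,1)$ proves the claim.

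Now let $w$ be any weight, let $0\le b<\theta$, and suppose that $w(y)\le\gamma^{-q}(y-b)^{-q}$ on $(b,1]$. If $U\in\HH(w)$, then $\gamma^q(1-b)^qU((1-b)z)$ belongs to $\HH(y^{-q})$. Therefore
\begin{equation}\label{e:comp}
E_w(\theta)\le\gamma^{-q}(\theta-b)^{-q}e_q(\theta'),\qquad\theta'=\frac{\theta-b}{1-b}\le\theta .
\end{equation}

Let $w,w_1$ be as in (a), let $n<q<q'<p$ and $\eps>0$, and put $g=((1+\eps)w_1)^{-1/q}$. On some interval $(0,y_0]$ the function $g$ is convex and $g\le w^{-1/q}$. Also $g(y)=O(y^{q'/q})$, because $w_1^{-1/q'}$ is convex near $0$ and tends to $0$. So for small $\theta$ a supporting line of $g$ at $\theta$ has the form $\gamma(y-b)$, where $0\le b<\theta$ and $0<\gamma\le g(2\theta)/\theta\to0$. Once $\gamma\le w(y_0)^{-1/q}$, this line lies below $w^{-1/q}$ on all of $(0,1]$. By \eqref{e:comp},
\[
E_w(\theta)\le(K_q+o(1))(1+\eps)\,w_1(\theta),\qquad\theta\to0.
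\]
It remains to let $\eps\to0$ and $q\to p$.

\subsection{Proof of Theorem \ref{t:4}}
By translation and dilation it suffices to estimate $u(0,1)$. Averaging over $O(n)$, we may assume that $u$ depends only on $|x|$ and $y$.

Expand $u$ in harmonic polynomials in the ball with centre $(0,y_0)$ and radius $\vartheta y_0$, $\vartheta<1$. This shows that $f(y)=u(0,y)$ extends holomorphically to the disc $|\zeta-y_0|<y_0$, with the bound $C_\vartheta y_0^{-p}$ for $|\zeta-y_0|\le\vartheta y_0$. Hence $f$ is holomorphic in the right half-plane, and $F(\tau)=e^{p\tau}f(e^\tau)$ is bounded in every strip $|\operatorname{Im}\tau|\le\phi'<\pi/2$. An axially symmetric harmonic function is determined by its values on the axis, so $u(x,y)=\int f(y+\ii x\cdot\omega)\,d\omega$.

Fix $\phi$ with $\Phi_p(\phi)\cos^p\phi=-1/K_p$, and put $\zeta_\omega=\cos\phi+\ii\omega_1\sin\phi$, so that $|\arg\zeta_\omega|\le\phi$. For real $\tau$, the value of $\rho^pu$ at the point with polar coordinates $(e^\tau,\phi)$ is
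\begin{equation}\label{e:T}
\mathcal TF(\tau):=\int\zeta_\omega^{-p}F(\tau+\log\zeta_\omega)\,d\omega\le\cos^{-p}\phi .
\end{equation}
We invert $\mathcal T$ by a positive kernel.

The function $s\mapsto\Phi_s(\phi)$ is entire, of exponential type, and real on the real axis. All its zeros are real. Indeed, if $\Phi_s(\phi)=0$, multiply \eqref{e:ode} by $\overline{\Phi_s}\sin^{n-1}$ and integrate over $[0,\phi]$. This gives $s(s-n+1)\ge0$, which forces $s$ to be real. By Hadamard's theorem there are real $\gamma$ and real $z_k\ne0$ such that
\[
\frac{\Phi_p(\phi)}{\Phi_{p+\ii\xi}(\phi)}=e^{\ii\gamma\xi}\prod_k\frac{e^{-\ii\xi/z_k}}{1-\ii\xi/z_k},\qquad\xi\in\R .
\]
Each factor is the characteristic function of a shifted, possibly reflected, exponential distribution, and the product converges locally uniformly. By L\'evy's continuity theorem it equals $\int e^{-\ii\xi\tau}d\nu(\tau)$ for a probability measure $\nu$ on $\R$.

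The operator $\mathcal T$ multiplies $e^{-\ii\xi\tau}$ by $\Phi_{p+\ii\xi}(\phi)$. Therefore
\begin{equation}\label{e:mean}
\Phi_p(\phi)\,G(0)=\int\mathcal TG\,d\nu
\end{equation}
for $G(\tau)=e^{-\ii\xi\tau}$. The Fourier transform of $F(\tau)e^{-\eps\tau^2}$ is $O(e^{-\phi'|\xi|})$ with some $\phi'>\phi$. So by Fubini's theorem \eqref{e:mean} holds for this function, and by dominated convergence it holds for $G=F$. Now \eqref{e:T} gives $\Phi_p(\phi)u(0,1)\le\cos^{-p}\phi$, that is, $u(0,1)\ge-K_p$.

\subsection{Proof of Theorem \ref{t:2}(b)}
We first find bounded functions $U_i\in\HH(w)$ and points $z_i$ such that
\begin{equation}\label{e:seq}
U_i\to0\ \text{locally uniformly},\qquad|z_i|\to1,\qquad U_i(z_i)/w(1-|z_i|)\to-K_p .
\end{equation}

If $p=\infty$, take $-A(k)|z|^kP_k(\phi)/|\min P_k|$ with even $k\to\infty$, where $\phi$ is the angle between $z$ and $\eta$, and the points $e^{-t_k}\eta$. Since $A(k)\le v(t)e^{kt}$ for every $t>0$, \eqref{e:seq} follows from \eqref{e:lim}.

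If $p<\infty$, let $q>p$, so that $\liminf_{y\to0}y^qw(y)=0$. For $b>0$ let $c_b$ be the minimum of $w(y)(y+b)^q$, attained at $\theta_b$. As $b\to0$ we have $c_b\to0$, and hence $\theta_b\to0$. Take polar coordinates $(\rho,\phi)$ with pole $(1+b)\eta$ and axis pointing towards the origin. In $B$ we have $\rho\cos\phi\ge1-|z|+b$, so
\[
V_b=-K_qc_b\,\rho^{-q}\Phi_q(\phi)\le c_b(1-|z|+b)^{-q}\le w(1-|z|).
\]
Also $V_b((1-\theta_b)\eta)=-K_qw(\theta_b)$, and $V_b\to0$ locally uniformly as $b\to0$. The function $(V_b-V_b(0))/(1+|V_b(0)|/w(1))$ is bounded and belongs to $\HH(w)$. Letting $q\to p$, with $b\to0$ fast enough, we obtain \eqref{e:seq}.

Passing to a subsequence, we can choose radii $0=\rho_1<|z_1|<\rho_2<|z_2|<\dots$ inductively so that, with $w=w(1-|z|)$,
\[
\sum_{l<i}|U_l|\le2^{-i}w\ \text{ for }|z|\ge\rho_i,\qquad|U_i|\le2^{-i}w\ \text{ for }|z|\le\rho_i .
\]
Then $\sum_{l\ne i}|U_l|\le2^{1-i}w$ for $\rho_i\le|z|\le\rho_{i+1}$. So $U=\sum_i(1-2^{1-i})U_i$ belongs to $\HH(w)$, and $U(z_i)/w(1-|z_i|)\to-K_p$.

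\section{Weights with the smallest constant}\label{s:fast}
\subsection{Necessity of \eqref{e:R}}
Suppose that $W(L\lambda)\le CW(\lambda)$ for some fixed $L>1$ and arbitrarily large $\lambda$. Apply the weak type maximal inequality to the measure $d\log W$ on $[\lambda,L\lambda]$. It gives a point $N$ in the middle third of this interval such that $|\log W(\mu)-\log W(N)|\le C'|\mu/N-1|$ throughout the interval. We let $N\to\infty$ through such points.

We may take $N(t_N)=N$, and $\hat v(t_N)=W(N)$. So \eqref{e:id} provides $\Gamma,\delta_0>0$, independent of $N$, such that
\[
A(\mu)e^{-\mu t_N}\ge W(N)e^{-\Gamma\delta^2}\qquad\text{for }\mu=(1+\delta)N,\ |\delta|\le\delta_0 .
\]
Write $t=t_N+s/N$. Optimizing in $\delta$, we get
\begin{equation}\label{e:h}
v(t)\ge W(N)e^{-s}h(s),\qquad \log h(s)=\min\bigl(s^2/(4\Gamma),\,\delta_0|s|/2\bigr).
\end{equation}
Fix an integer $m$ so large that $\eps=1/(2m+1)$ satisfies $\cosh\eps s\le h(s)^{1/2}$ for all $s$. Put $M=\lfloor\eps N\rfloor$, $k_-=2mM$ and $k_+=2(m+1)M$. Then $\delta_\pm=k_\pm/N-1\to\pm\eps$.

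There is $b<1/K_\infty$ such that $\frac12(P_{k_-}+P_{k_+})\ge-b$ for large $N$. For $n=1$ this holds because $\cos m\theta+\cos(m+1)\theta>-2$. For $n\ge2$ we use \eqref{e:tail} with $x=2x_1$ on the range $2x_1/k_-\le\phi\le\pi/2$. On the range $\phi\le2x_1/k_-$ we use that $j(x)$ and $j((m+1)x/m)$ are never minimal simultaneously.

Consider the harmonic polynomial
\[
U=-\tfrac12W(N)e^{-s}\bigl(e^{-\delta_-s}P_{k_-}(\phi)+e^{-\delta_+s}P_{k_+}(\phi)\bigr).
\]
Fix $b'\in(b,1/K_\infty)$. For a small fixed $s_0>0$ we have $U\le b'W(N)e^{-s}$ when $|s|\le s_0$. When $|s|\ge s_0$ and $N$ is large, $\frac12(e^{-\delta_-s}+e^{-\delta_+s})\le h(s)^{3/4}$, and \eqref{e:lim} gives
\[
U\le(1/K_\infty+o(1))\,h(s_0)^{-1/4}\,W(N)e^{-s}h(s).
\]
By \eqref{e:h}, $U\le b''v(t)$ everywhere, with $b''<1/K_\infty$ independent of $N$. Since $U(0)=0$ and $U(e^{-t_N}\eta)=-v(t_N)$, we conclude that $\Lambda(w)\ge1/b''>K_\infty$.

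\subsection{Sufficiency for log-convex weights}
Assume \eqref{e:R}. Then (iii) holds, so $\|U_t\|\le C_0v(t)$ for all $U\in\HH(w)$. Let $t\to0$ and $N=N(t)$. By \eqref{e:R} and \eqref{e:order}, $W(\xi N)/\hat v(t)$ tends to $0$ for fixed $\xi<1$ and to $\infty$ for fixed $\xi>1$. Hence, by \eqref{e:id},
\begin{equation}\label{e:narrow}
G(\xi):=\log\frac{A(\xi N)e^{-\xi Nt}}{\hat v(t)}\to-\infty\qquad\text{for each fixed }\xi>0,\ \xi\ne1.
\end{equation}
We have to show that $\liminf U(e^{-t}\eta)/v(t)\ge-K_\infty$ along any sequence of levels $t\to0$ and functions $U\in\HH(w)$. We may assume that these functions are axially symmetric, and we pass to subsequences freely.

Let $w$ be log-convex, so that $v=\hat v$ for small $t$. The function $G$ is concave and non-positive, and $G(1)=0$. So \eqref{e:narrow} gives
\[
\frac{\hat v(t+s/N)}{\hat v(t)}=\sup_\xi e^{G(\xi)-\xi s}\to e^{-s}
\]
locally uniformly in $s\in\R$. In particular $Nt\to\infty$, since $A$ is unbounded. The functions $U(e^{-t}(\eta+(x-s\eta)/N))/v(t)$, $x\perp\eta$, therefore converge to a harmonic function $u(x,s)$ in $\R^{n+1}$ with $-C_0\le e^su\le1$.

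The bounded function $f=e^su$ solves $\Delta f-2\partial_sf+f=0$. The imaginary part of the symbol shows that the Fourier transform of $f$ is supported where the variable dual to $s$ vanishes. Being bounded, $f$ is then independent of $s$. So $f=f(0)j(|x|)\le1$, and taking $|x|=x_1$ gives $f(0)\ge-K_\infty$.

\subsection{Sufficiency for $n\le4$}
We keep the setting above, including \eqref{e:narrow}, but now $w$ need not be log-convex. Let $0<\eps<1/4$. Take a smooth $\chi$ equal to $1$ on $[1-\eps,1+\eps]$ and supported in $[1-2\eps,1+2\eps]$, with $\chi^{(l)}=O(\eps^{-l})$. We claim that
\begin{equation}\label{e:chi}
\|U_t-\chi(D/N)U_t\|=o(v(t)).
\end{equation}
By \eqref{e:blocks}, the blocks $T_lU_t$ with $|l|>L$ contribute an arbitrarily small multiple of $v(t)$ if $L$ is large. The remaining multiplier $(1-\chi(\xi))\sum_{|l|\le L}\psi(2^{-l}\xi)$ is a sum of two smooth functions, compactly supported in $(0,1-\eps]$ and in $[1+\eps,\infty)$. Each of them contributes $o(v(t))$, by Lemma \ref{l:shift} with $\mu=N$, $\xi_0=1\mp\eps/2$, and by \eqref{e:narrow}. This proves \eqref{e:chi}.

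Put $g=\chi(D/N)U_t/v(t)$, and let $\Delta_S$ be the spherical Laplacian. Applying \eqref{e:mult} to $(1-\xi^2-(n-1)\xi/N)^{n+2}\chi(\xi)$, we get
\[
\|(1+N^{-2}\Delta_S)^{n+2}g\|\le C\eps\qquad\text{for }N\ge1/\eps .
\]
Now let $\eps\to0$ so slowly that \eqref{e:chi} still holds. As a function of $\phi$, $g$ is an even trigonometric polynomial of degree at most $2N$, and it is uniformly bounded. So $g(x/N)$ converges locally uniformly in $\mathbb C$ to an even entire function $f$. On the real line $f$ is bounded, $f\le1$, and
\[
\Bigl(1+\frac{d^2}{dx^2}+\frac{n-1}x\frac d{dx}\Bigr)^{n+2}f=0 .
\]
The even entire solutions of this equation form a space of dimension at most $n+2$. It contains the functions $x^lj^{(l)}(x)=\partial_\xi^lj(\xi x)|_{\xi=1}$ for $0\le l\le n+1$. By the asymptotics of Bessel functions, $x^lj^{(l)}(x)$ oscillates with amplitude of order $x^{l-(n-1)/2}$. So these functions form a basis, and only those with $l\le(n-1)/2$ can occur in $f$.

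For $n\le4$ this gives $f=f(0)j+c_1xj'$. Since $j'(x_1)=0$, we obtain $1\ge f(x_1)=-f(0)/K_\infty$, as required.

\section{Concluding remarks}
\subsection{Proof of the Corollary}
If $w_1^{-1/p}$ is convex, its supporting lines and \eqref{e:comp} give $E_{w_1}\le w_1\sup e_p$. Thus Theorem A follows from Theorem \ref{t:1} for the power weight, and no smoothness is needed.

The largest log-convex minorant of $w$ is $w_*(y)=\sup_{\lambda\ge0}A(\lambda)(1-y)^\lambda$, where $A(\lambda)=\inf_tv(t)e^{\lambda t}$ also for $\lambda<1$. It has the same function $A$ as $w$. Since $W=\exp(a-\lambda a')$ outside a countable set, \eqref{e:W} holds for $w$ if and only if it holds for $w_*$. If $w_*$ is comparable to a weight $w_1$ as above, then $w_*$ satisfies (i), and so does $w$ by Theorem \ref{t:1}.

Conversely, assume \eqref{e:W}. For $N=N(t_0)$, Lemma \ref{l:conc} gives
\[
\hat v(t)\le C\hat v(t_0)\bigl(1+N(t-t_0)/\beta\bigr)^{-p}
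\]
whenever the bracket is positive. So $\hat v^{-1/p}$ is comparable to a supremum of increasing affine functions, that is, to an increasing convex function of $t$. The latter is also convex in $y=1-e^{-t}$. For $y\le1/2$ the functions $\hat v$ and $w_*$ are comparable. Continuing the convex function linearly to $[1/2,1]$, we obtain $w_1^{-1/p}$.

\subsection{Borichev's conditions}
Put $\Psi(t)=\log w(e^{-t})$. The two planar theorems of \cite{Bor}, as stated in \cite[section 4]{LMM}, assume respectively that
\begin{itemize}
\item $\Psi'$ has bounded variation and tends to $p\in(1,\infty)$;
\item $\Psi'\to\infty$ and $\Psi''=O(\Psi'^{\,2-\eps})$ for some $\eps>0$.
\end{itemize}
They give the constants $K_p$ and $K_\infty=1$.

Theorem \ref{t:2}(a) contains both. In the first case $w$ is regularly varying. By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, it is asymptotically equal to a function $w_1$ with $(w_1/w_1')'\to-1/p$, and bounded variation is not needed. In the second case $(w/w')'=-1/\Psi'-\Psi''/\Psi'^2$. So it is enough that $\Psi'\to\infty$ and $\limsup\Psi''/\Psi'^2\le0$.

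\subsection{Two examples}\label{ss:ex}
The first example shows how irregular a weight in Theorem \ref{t:1} can be. Let $\infty=\tau_0>\tau_1>\dots$ tend to $0$, and put $v(t)=e^{1/\tau_i}$ on $[\tau_i,\tau_{i-1})$. This amounts to imposing the bound $U_t\le e^{1/t}$ only on a sequence of spheres. We have
\[
W(\lambda)=e^{1/\tau_i}\qquad\text{for}\quad(\tau_{i-1}\tau_i)^{-1}<\lambda<(\tau_i\tau_{i+1})^{-1}.
\]
If $\tau_i/\tau_{i+1}$ is unbounded, then $W$ is constant on intervals of unbounded logarithmic length, and \eqref{e:W} fails. If it is bounded, then $\log W(\lambda)\asymp\sqrt\lambda$. Hence $W(L\lambda)\ge W(\lambda)^2$ for some $L$, and \eqref{e:W} holds. So the two-sided estimate is valid exactly when $\sup_{i\ge1}\tau_i/\tau_{i+1}<\infty$. For $\tau_i=2^{-i}$ this weight is not comparable to any continuous weight. The local doubling property used in \cite{LMM} fails at its jumps.

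The second example completes the proof of Theorem \ref{t:3}. Let $n\ge5$. Then $x^2j''(x)$ is bounded, and it is positive at $x_1$. The function
\[
q_m(x)=m^2\bigl(j((1+1/m)x)-2j(x)+j((1-1/m)x)\bigr)
\]
is an average of $x^2j''(\xi x)$ over $|\xi-1|\le1/m$. So for large $m$ it is uniformly bounded, and bounded away from zero from below on a fixed neighbourhood of $x_1$. Hence there are $\kappa>0$ and $b<1/K_\infty$ such that $\inf(j+\kappa q_m)>-b$ for all large $m$. Fix such an $m\ge3$. By \eqref{e:tail}, for all large $k$ divisible by $2m$,
\[
Q=P_k+\kappa m^2\bigl(P_{k+k/m}-2P_k+P_{k-k/m}\bigr)\ge-b,\qquad Q(0)=1 .
\]

Choose a rapidly increasing sequence $k=k(m)$ of such degrees, and put $\tau=k^{-1/2}$. Define $v$ by changing $e^{1/t}$ as follows: on each of the intervals $[(1-2/m)\tau,\tau)$ and $[\tau,(1+2/m)\tau)$, replace it by its value at the left endpoint. Then $t_\lambda\sqrt\lambda\to1$ and $\log W(\lambda)/\sqrt\lambda\to1$, so \eqref{e:R} holds.

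Let $U$ be the harmonic polynomial with $U_\tau=-v(\tau)Q/b$. Then $U(0)=0$ and $U_\tau\le v(\tau)$. For $t=(1+s)\tau$ with $|s|\ge2/m$,
\[
\|U_t\|\le Cm^2e^{1/t}\exp\Bigl(\frac1\tau\Bigl(\frac{|s|}m-\frac{s^2}{1+s}\Bigr)\Bigr)\le Cm^2e^{-c_m/\tau}e^{1/t},\qquad c_m>0 .
\]
This is at most $v(t)$ if $k(m)$ is large enough. On the two modified intervals, $U_t\le v(t)$ by the maximum principle. Thus $U\in\HH(w)$ and $U(e^{-\tau}\eta)=-v(\tau)/b$, so $\Lambda(w)\ge1/b>K_\infty$.

\subsection{What remains open}
We have not determined the order of growth of $E_w$ when \eqref{e:W} fails; for slowly growing weights see \cite[Theorems 2 and 2$'$]{LMM}. For $n\ge5$ we do not have a description of the weights with $\Lambda(w)=K_\infty$ that are not log-convex.

\end{document}
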